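\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title{The Fermat cubic and forms of weight $\frac13$ on $\SU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Freitag and Hill that twelve congruence subgroups of $\SU(2,1)$ carry holomorphic modular forms of weight $\frac13$. The forms come from factorizing a relation $A^3+B^3+C^3=0$ between theta constants. The same argument gives a form of weight $\frac23$ on their thirteenth group. We also recover by hand their list of the levels at which fractional weights occur.
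\end{abstract}

\tableofcontents

\section{Introduction}

Freitag and Hill \cite{FH} discovered holomorphic modular forms of weight $\frac13$ on congruence subgroups of $\SU(2,1)$. Their proof starts from a ring of modular forms on the three-dimensional ball, determined in \cite{FSM} with the help of Borcherds products. They derive from it the ring of level $3$ on the two-dimensional ball. Primary decompositions, computed with MAGMA, then show that certain forms of weight $1$ are cubes.

The proof given here needs no ring of modular forms and no knowledge of any divisor. It rests on the factorization familiar from Fermat's equation of exponent $3$. If holomorphic functions satisfy
\[
(A+B)(A+\zeta B)(A+\zeta^2B)=-C^3,\qquad \zeta=e^{2\pi i/3},
\]
and $A$ and $B$ have no common zero, then each factor on the left is locally a cube. We obtain $A,B,C$ from a single theta series. Both hypotheses follow from textbook facts about theta functions of order three.

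\paragraph{Notation.}
Put $\cO=\Z[\zeta]$, $L=\cO^3$ and $\delta=\sqrt{-3}=\zeta-\bar\zeta$. We identify $\cO/\delta\cO$ with $\F_3$, which gives a meaning to $\zeta^a$ for $a\in\cO$. Vectors in $\C^3$ are columns, even when printed as rows. The group $\SU(2,1)$ is taken with respect to the form
\[
\langle x,y\rangle=\bar x^tJy=\bar x_1y_3+\bar x_2y_2+\bar x_3y_1 .
\]
For $\tau\in\C^2$ put $z_\tau=(\tau_1,\tau_2,1)$ and $h(\tau)=-\langle z_\tau,z_\tau\rangle=-2\Re\tau_1-|\tau_2|^2$. The symmetric space is the convex domain $\cH=\{\tau:h(\tau)>0\}$. The equation $gz_\tau=j(g,\tau)z_{g\tau}$ defines both the action on $\cH$ and the automorphy factor $j$, and it implies
\begin{equation}\label{eq:height}
h(\tau)=|j(g,\tau)|^2\,h(g\tau).
\end{equation}

\begin{definition}[\cite{FH}]
A \emph{multiplier system} of weight $\frac ab$ on a subgroup $\Gamma\subset\SU(2,1)$ is a function $\ell:\Gamma\times\cH\to\C^\times$, holomorphic in $\tau$, such that
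\[
\ell(gg',\tau)=\ell(g,g'\tau)\ell(g',\tau),\qquad \ell(g,\tau)^b=\chi(g)j(g,\tau)^a
\]
for some character $\chi$. A holomorphic function $f$ on $\cH$ is a \emph{modular form} of weight $\frac ab$ and level $\Gamma$ if $f(g\tau)=\ell(g,\tau)f(\tau)$ for some such $\ell$.
\end{definition}

Let $\Gamma(1)=\SU(2,1)\cap\SL_3(\cO)$, with centre $Z=\langle\zeta I\rangle$ and principal congruence subgroups $\Gamma(\beta)$. For non-zero $p\in\F_3^4$ put
\[
\Gamma_p=\{g\in\Gamma(\delta): p_1g_{12}+p_2g_{13}+p_3g_{21}+p_4g_{31}\equiv0\bmod 3\}.
\]
This group has index $3$ in $\Gamma(\delta)$. In the notation of \cite{FH} it is $\Upsilon_{\mathrm{index}\ 3}(p)\cdot Z$.

\paragraph{Statement of results.}
Our aim is the main theorem of \cite{FH}, with the same levels and the same number of forms.

\begin{theorem}[Freitag--Hill]\label{thm:main}
Let $p$ be one of the twelve vectors
\begin{equation}\label{eq:list}
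\begin{array}{ccc}
(1,0,0,1),&(1,0,0,2),&(1,0,0,0),\\
(0,1,1,0),&(0,1,2,0),&(0,0,1,0),\\
(1,2,2,1),&(1,2,0,0),&(0,0,1,2),\\
(1,1,2,2),&(1,1,0,0),&(0,0,1,1).
\end{array}
\end{equation}
Then there are three non-zero, pairwise non-proportional modular forms of weight $\frac13$ and level $\Gamma_p$.
\end{theorem}

The thirteenth group of \cite{FH} is $\Gamma_*=\Gamma_{(1,0,2,0)}$. Freitag and Hill state without proof that it has no form of weight $\frac13$. They leave open the construction of an example with weight in $\frac13+\Z$. Squaring the form in the next theorem gives one of weight $\frac43$.

\begin{theorem}\label{thm:13}
The group $\Gamma_*$ has a non-zero modular form of weight $\frac23$, but none of weight $\frac13$.
\end{theorem}

The thirteen groups were originally singled out by computer, starting from the presentation of Falbel and Parker \cite{FP}. We show that two relations between unipotent elements are enough.

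\begin{theorem}[Freitag--Hill]\label{thm:denom}
Let $\Gamma$ be $\Gamma(\delta)$, or a subgroup of index $3$ in $\Gamma(\delta)$ containing $\Gamma(3)$. The set of weights of multiplier systems on $\Gamma$ is $\frac13\Z$ if $\Gamma$ is one of the thirteen groups above, and is $\Z$ otherwise.
\end{theorem}

\paragraph{Further comments.}
The idea of taking cube roots of binomials $A+\zeta^\nu B$ in six forms of weight $1$ belongs to \cite{FH}. Cubic relations like ours also appear there, as the defining relations of the ring of level $3$.

Theta constants on this ball go back to Picard and Shiga \cite{Shiga}. See \cite{CG} for Finis's series for them, and for the structure theorem of Feustel and Holzapfel at level $\sqrt{-3}$. Theta functions on abelian varieties with an automorphism of order $3$ were used to study ball quotients by van Geemen \cite{vG} and by Matsumoto and Terasoma \cite{MT}. In one variable the cubic relation is the identity of the Borweins \cite{BB}. Thus we claim no novelty for the forms of weight $1$ or for their relations. What we add is a direct derivation of the two properties needed, and their use in the factorization above. Our proofs assume no result from any of these papers.

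\paragraph{Organization of the paper.}
Section~\ref{sec:theta} constructs the theta series. Section~\ref{sec:forms} proves Theorem~\ref{thm:main} and produces the form of weight $\frac23$. Section~\ref{sec:denom} proves Theorem~\ref{thm:denom} and the rest of Theorem~\ref{thm:13}; it is not needed for Theorem~\ref{thm:main}.

\section{Background on theta functions}\label{sec:theta}

\subsection{Two classical theorems}

Let $V$ be a complex vector space of dimension $3$ with a lattice $L$. Let $H$ be a positive definite Hermitian form on $V$, linear in the first variable, such that $E=\Im H$ is integral and unimodular on $L$. Put $\varepsilon(x,y)=e^{\pi iE(x,y)}$, and let $\alpha:L\to\{\pm1\}$ satisfy $\alpha(\lambda+\mu)=\alpha(\lambda)\alpha(\mu)\varepsilon(\lambda,\mu)$. For $N\ge1$, let $T_N$ be the space of functions $F$ on $V$ such that $F(x)e^{N\pi H(x,x)/2}$ is holomorphic and
\begin{equation}\label{eq:period}
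F(x+\lambda)=\big(\alpha(\lambda)\varepsilon(x,\lambda)\big)^NF(x),\qquad\lambda\in L.
\end{equation}
Up to the Gaussian factor, these are the theta functions of order $N$ on a principally polarized abelian threefold. We use the following results \cite[\S3]{Mumford}.
\begin{itemize}
\item (Frobenius) $\dim T_N=N^3$.
\item (Lefschetz) A basis of $T_3$ has no common zero, and the resulting map $V/L\to\mathbb P^{26}$ is injective.
\end{itemize}

For $y\in V$ put $R_yF(x)=\varepsilon(y,x)F(x+y)$. This operator preserves the holomorphy condition for $N=1$, because
\[
\varepsilon(y,x)\,e^{\pi H(x,x)/2}=e^{-\pi H(x,y)-\pi H(y,y)/2}\,e^{\pi H(x+y,x+y)/2}.
\]
Since $R_yR_{y'}=\varepsilon(y',y)R_{y+y'}$, the operators $\alpha(\lambda)R_\lambda$ define an action of $L$. For $N=1$, condition (\ref{eq:period}) says that $F$ is fixed by this action.

\subsection{A theta series on the ball}

Let $\tau\in\cH$, and write $z=z_\tau$, $h=h(\tau)$ and $c=\pi/\sqrt3$. Decompose $x\in\C^3$ as $x_++x_-$ with $x_+\in z^\perp$ and $x_-\in\C z$. Let $V_\tau$ be $\C^3$ with the complex structure conjugated on the summand $\C z$. The function $x\mapsto\langle x,z\rangle$ is holomorphic on $V_\tau$, and so is every linear form on $\C^3$ that vanishes at $z$. Multiplication by scalars always refers to the original structure of $\C^3$; it is holomorphic on $V_\tau$. On $V_\tau$ we have the positive definite Hermitian form
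\[
H(x,y)=\tfrac2{\sqrt3}\big(\langle y_+,x_+\rangle-\langle x_-,y_-\rangle\big),
\]
which satisfies
\[
E(x,y)=\frac{\langle y,x\rangle-\langle x,y\rangle}{\delta},\qquad
\frac\pi2H(x,x)=c\Big(\langle x,x\rangle+\frac{2|\langle x,z\rangle|^2}{h}\Big).
\]
The form $E$ is independent of $\tau$. It is unimodular on $L=\cO^3$, since $(a\bar b-\bar ab)/\delta$ is unimodular on $\cO$. We may take $\alpha(\lambda)=(-1)^{\langle\lambda,\lambda\rangle}$, since $a+\bar a\equiv(a-\bar a)/\delta\bmod2$ for $a\in\cO$. This defines spaces $T_N(\tau)$.

We write down a generator of $T_1(\tau)$ using the Weierstrass function $\sigma$ of the lattice $\cO$. Its product expansion gives $\sigma(\rho u)=\rho\sigma(u)$ for $\rho\in\cO^\times$. By this symmetry and Legendre's relation, the quasi-period of $b\in\cO$ is $2c\bar b$. The functional equation of $\sigma$ \cite[Chapter 18]{Lang} therefore reads
\begin{equation}\label{eq:sigma}
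\sigma(u+b)=(-1)^{|b|^2}e^{c(2\bar bu+|b|^2)}\sigma(u),\qquad b\in\cO.
\end{equation}
In particular $s(u)=|\sigma(u)|e^{-c|u|^2}$ is periodic, and hence bounded. Define
\begin{align*}
Q(x)&=2x_3\langle x,z\rangle-\langle x,x\rangle
=\bar x_1x_3-x_1\bar x_3-|x_2|^2+2\tau_2\bar x_2x_3+2\tau_1|x_3|^2,\\
\phi(x)&=\sigma(x_2-\tau_2x_3)\,e^{cQ(x)},\\
\Theta(x,\tau)&=\sum_{\xi\in\cO}R_{(0,0,\xi)}\phi(x).
\end{align*}
We have
\begin{equation}\label{eq:size}
|\phi(x)|=s(x_2-\tau_2x_3)\,e^{-ch|x_3|^2}.
\end{equation}
So the series converges locally uniformly in $(x,\tau)$, and is holomorphic in $\tau$. The substitution $\xi\mapsto\rho\xi$ shows that
\begin{equation}\label{eq:units}
\Theta(\rho x,\tau)=\rho\,\Theta(x,\tau),\qquad\rho\in\cO^\times.
\end{equation}

\begin{proposition}\label{prop:theta}
For each $\tau\in\cH$, the function $\Theta(\cdot,\tau)$ spans $T_1(\tau)$. There is a character $\kappa$ of $\Gamma(1)$ such that
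\[
\Theta(gx,g\tau)=\kappa(g)\,j(g,\tau)\,\Theta(x,\tau),\qquad g\in\Gamma(1).
\]
\end{proposition}

\begin{proof}
Both $u=x_2-\tau_2x_3$ and
\[
cQ(x)+\tfrac\pi2H(x,x)=2c\,\langle x,z\rangle\big(x_3+\langle z,x\rangle/h\big)
\]
are holomorphic on $V_\tau$, since $u$ and the last factor are linear forms vanishing at $z$. Hence $\phi$ satisfies the holomorphy condition, and so does $\Theta$. If $\lambda\in L$ has $\lambda_3=0$, then
\[
Q(x+\lambda)-Q(x)+\langle x,\lambda\rangle-\langle\lambda,x\rangle
=-2\langle\lambda,x-x_3z\rangle-\langle\lambda,\lambda\rangle
=-2\bar\lambda_2u-|\lambda_2|^2 .
\]
With (\ref{eq:sigma}) this gives $\alpha(\lambda)R_\lambda\phi=\phi$. The series $\Theta$ sums the translates of $\phi$ over a complementary sublattice, on which $\alpha=1$. It is therefore fixed by $L$, and lies in $T_1(\tau)$.

Next we compute its norm. As a function of $x_1$, the term indexed by $\xi$ is a constant multiple of
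\[
e^{c(\bar x_1x_3-x_1\bar x_3)}\cdot e^{2\pi i(\bar x_1\xi-x_1\bar\xi)/\delta}.
\]
The first factor has modulus $1$ and is independent of $\xi$. The second runs through distinct characters of $\C/\cO$. So the terms are orthogonal on $D^3$, where $D$ is a period parallelogram of $\cO$. By (\ref{eq:size}),
\begin{equation}\label{eq:norm}
\int_{\C^3/L}|\Theta|^2=\int_{D\times D\times\C}|\phi|^2
=\operatorname{area}(D)\cdot\int_Ds^2\cdot\frac{\pi}{2c\,h(\tau)}.
\end{equation}
In particular $\Theta(\cdot,\tau)\ne0$, so it spans $T_1(\tau)$.

An element $g\in\Gamma(1)$ is an isomorphism $V_\tau\to V_{g\tau}$ respecting $H$, $L$ and $\alpha$. Hence $\Theta(gx,g\tau)=m(g,\tau)\Theta(x,\tau)$ for a scalar $m(g,\tau)$. Choosing $x$ locally with $\Theta(x,\tau)\neq0$, we see that $m$ is holomorphic in $\tau$. Equations (\ref{eq:norm}) and (\ref{eq:height}) give $|m|=|j|$, so $m/j$ is a constant $\kappa(g)$. Both $m$ and $j$ are cocycles, so $\kappa$ is a character.
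\end{proof}

\section{Modular forms}\label{sec:forms}

\subsection{The levels}

Write $g\in\Gamma(\delta)$ as $I+\delta Y$. The class of $Y$ modulo $\delta$ is additive in $g$, so we have homomorphisms
\[
\psi_p:\Gamma(\delta)\to\F_3,\qquad\psi_p(g)=p_1Y_{12}+p_2Y_{13}+p_3Y_{21}+p_4Y_{31},
\]
and $\Gamma_p=\ker\psi_p$. The group $\Gamma(1)$ contains the matrices
\[
n(b)=\begin{pmatrix}1&-\bar b&\zeta|b|^2\\0&1&b\\0&0&1\end{pmatrix}\quad(b\in\cO),\qquad
t_1=\begin{pmatrix}1&0&\delta\\0&1&0\\0&0&1\end{pmatrix}.
\]
On $n(\delta)$, $t_1$ and their transposes, $\psi_p$ takes the values $p_1,p_2,p_3,p_4$. Thus $\psi_p\ne0$ when $p\ne0$.

The equations $\bar g^tJg=J$ and $\det g=1$ imply that, modulo $\delta$, the matrix $JY$ is symmetric and $Y$ has trace zero. That is, $Y_{23}=Y_{12}$, $Y_{32}=Y_{21}$ and $Y_{11}=Y_{22}=Y_{33}$ in $\F_3$. For $v\in\F_3^3$ it follows that
\begin{equation}\label{eq:pv}
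\langle v,Yv\rangle=Y_{11}\langle v,v\rangle+\psi_{p(v)}(g),\qquad
p(v)=(2v_2v_3,\ v_3^2,\ 2v_1v_2,\ v_1^2).
\end{equation}

The non-zero isotropic vectors of $\F_3^3$ are, up to sign,
\[
e_1=(1,0,0),\quad e_2=(0,0,1),\quad e_3=(1,1,1),\quad e_4=(1,-1,1),
\]
and $\langle e_k,e_l\rangle=1$ for $k\ne l$. The twelve solutions of $\langle v,v\rangle=1$ are the differences $e_k-e_l$. We tabulate $p_{kl}=p_{lk}=p(e_k-e_l)$.
\[
\begin{array}{c|cccccc}
kl&12&13&14&23&24&34\\\hline
e_k-e_l&(1,0,2)&(0,2,2)&(0,1,2)&(2,2,0)&(2,1,0)&(0,2,0)\\
p_{kl}&(0,1,0,1)&(2,1,0,0)&(1,1,0,0)&(0,0,2,1)&(0,0,1,1)&(0,0,0,0)
\end{array}
\]

\subsection{Modular forms of weight $1$}

For $v\in L$ define the theta constant
\[
X_v(\tau)=\Theta(2v/\delta,\tau).
\]
For $\mu\in L$ we have $E(v/\delta,\mu)=-\frac13\Tr\langle v,\mu\rangle$, and so $\varepsilon(2v/\delta,\mu)=\zeta^{\langle v,\mu\rangle}$. By (\ref{eq:period}) with $\lambda=2\mu$,
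\begin{equation}\label{eq:shift}
X_{v+\delta\mu}=\zeta^{-\langle v,\mu\rangle}X_v.
\end{equation}
Thus $X_v$ depends only on $v$ modulo $3$, and is defined for $v\in\F_3^3=\Z^3/3\Z^3$.

Since $\zeta v=v-\delta\bar\zeta v$, equation (\ref{eq:shift}) gives $X_{\zeta v}=\zeta^{\langle v,v\rangle}X_v$, whereas (\ref{eq:units}) gives $X_{\zeta v}=\zeta X_v$. Therefore
\begin{equation}\label{eq:vanish}
X_v=0\quad\text{unless }\langle v,v\rangle=1\text{ in }\F_3.
\end{equation}
This leaves the functions $X_{kl}=X_{e_k-e_l}$, and $X_{lk}=-X_{kl}$ by (\ref{eq:units}).

For $g=I+\delta Y\in\Gamma(\delta)$, equation (\ref{eq:shift}) and Proposition~\ref{prop:theta} give
\[
X_v(g\tau)=\zeta^{\langle v,Yv\rangle}X_{gv}(g\tau)=\zeta^{\langle v,Yv\rangle}\kappa(g)j(g,\tau)X_v(\tau).
\]
By (\ref{eq:pv}), $X_{kl}$ is a form of weight $1$ and level $\Gamma(\delta)$ with character
\begin{equation}\label{eq:char}
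g\longmapsto\kappa(g)\,\zeta^{Y_{11}}\,\zeta^{\psi_{p_{kl}}(g)}.
\end{equation}

\begin{proposition}\label{prop:fermat}
Let $\{k,l,m,n\}=\{1,2,3,4\}$. Then
\[
X_{kl}^3+X_{km}^3+X_{kn}^3=0,
\]
and no two of $X_{kl},X_{km},X_{kn}$ have a common zero in $\cH$.
\end{proposition}

\begin{proof}
Fix $\tau$, and represent $\F_3^3$ by $\{0,\pm1\}^3$. For $u$ in this set put $F_u(x)=(R_{2u/\delta}\Theta)(\delta x)$. Since $H(\delta x,\delta x)=3H(x,x)$, this non-zero function satisfies the holomorphy condition for $N=3$. By (\ref{eq:period}),
\begin{equation}\label{eq:Fu}
F_u(x+\mu/\delta)=\zeta^{-\langle u,\mu\rangle}\,\alpha(\mu)\,\varepsilon(\delta x,\mu)\,F_u(x),\qquad\mu\in L.
\end{equation}
Taking $\mu\in\delta L$ shows that $F_u\in T_3(\tau)$. The $27$ characters $\mu\mapsto\zeta^{-\langle u,\mu\rangle}$ in (\ref{eq:Fu}) are distinct, so the $F_u$ are linearly independent. They are therefore a basis of $T_3(\tau)$. Taking $x=0$ and $\mu=2v$ gives
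\begin{equation}\label{eq:values}
F_u(2v/\delta)=\zeta^{\langle u,v\rangle}X_u.
\end{equation}

The function $\Theta^3$ lies in $T_3(\tau)$, say $\Theta^3=\sum_ua_uF_u$. Evaluating at $2v/\delta$, we get $X_v^3=\sum_ua_uX_u\zeta^{\langle u,v\rangle}$. Fourier inversion on $\F_3^3$ and (\ref{eq:vanish}) now give
\[
0=27a_{e_k}X_{e_k}=\sum_v\zeta^{-\langle e_k,v\rangle}X_v^3
=(\zeta-\bar\zeta)\big(X_{kl}^3+X_{km}^3+X_{kn}^3\big).
\]
In the last step we have paired $v$ with $-v$; the pairs orthogonal to $e_k$ cancel.

Suppose that two of the three functions vanish at $\tau$. Then so does the third, and hence $X_u(\tau)=0$ whenever $\langle u,e_k\rangle\ne0$. By (\ref{eq:values}), $F_u(2e_k/\delta)=F_u(0)$ for every $u$. As $2e_k/\delta\notin L$, this contradicts Lefschetz's theorem.
\end{proof}

\subsection{Modular forms of weights $\frac13$ and $\frac23$}\label{sec:roots}

\begin{lemma}\label{lem:root}
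Let $A,B$ be forms of integral weight $r$ and level $\Gamma(\delta)$, whose characters have quotient $\zeta^{\psi_p}$ with $p\ne0$. Suppose that they have no common zero, and that $A^3+B^3$ is the cube of a holomorphic function. Then for $\nu=0,1,2$, the function $A+\zeta^\nu B$ is the cube of a non-zero modular form of weight $\frac r3$ and level $\Gamma_p$.
\end{lemma}

\begin{proof}
The function $P=A+\zeta^\nu B$ is a form of weight $r$ and level $\Gamma_p$, say with character $\chi$. It is not identically zero, because the characters of $A$ and $B$ differ and $A,B$ are not both zero.

At any point of $\cH$, at most one of the three factors $A+\zeta^\nu B$ of $A^3+B^3$ vanishes. So $P$ is locally a unit or a unit times a cube, and in either case it is locally a cube. The germs of its holomorphic cube roots form a three-sheeted covering of $\cH$. Since $\cH$ is convex, $P=f^3$ with $f$ holomorphic on $\cH$.

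For $g\in\Gamma_p$, the quotient $\ell(g,\tau)=f(g\tau)/f(\tau)$ has cube $\chi(g)j(g,\tau)^r$. It is therefore holomorphic without zeros, and it is a cocycle by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fermat} and (\ref{eq:char}), the lemma applies to $A=X_{kl}$ and $B=X_{km}$, with $p=p_{kl}-p_{km}$. It yields non-zero forms
\[
\sqrt[3]{X_{kl}+\zeta^\nu X_{km}},\qquad\nu=0,1,2,
\]
of weight $\frac13$ and level $\Gamma_p$. For fixed $k$, the table shows that the three vectors $p_{kl}-p_{km}$ are, up to sign, those in row $k$ of (\ref{eq:list}).

The product of the cubes of these three forms is $-X_{kn}^3$, so none of the functions $X_{kn}$ is identically zero. Having different characters, $X_{kl}$ and $X_{km}$ are then linearly independent. Hence the three forms are pairwise non-proportional.
\end{proof}

The same lemma handles the thirteenth group. The rows of the skew-symmetric $4\times4$ matrix $(X_{kl}^3)$ sum to zero, so its Pfaffian vanishes:
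\[
(X_{12}X_{34})^3+(X_{13}X_{42})^3+(X_{14}X_{23})^3=0.
\]
Each factor of $X_{12}X_{34}$ shares an index with each factor of $X_{13}X_{42}$, so these two products have no common zero. Moreover $p_{12}+p_{34}-p_{13}-p_{24}=(1,0,2,0)$. Hence
\[
\sqrt[3]{X_{12}X_{34}+X_{13}X_{42}}
\]
is a non-zero form of weight $\frac23$ and level $\Gamma_*$. If $\ell$ is its multiplier system, then $j/\ell$ is a multiplier system of weight $\frac13$ on $\Gamma_*$.

\section{Weight denominators}\label{sec:denom}

\subsection{Two relations}

As in \cite{FH}, we detect the possible weights in a covering group. Let $\tilde G$ consist of the pairs $(g,\lambda)$, where $g\in\SU(2,1)$ and $\lambda$ is a continuous logarithm of $j(g,\cdot)$. The product is $(g,\lambda)(g',\lambda')=(gg',\lambda\circ g'+\lambda')$. The kernel of the covering $\tilde G\to\SU(2,1)$ is generated by the central element $\omega=(I,-2\pi i)$. Write $\tilde\Gamma$ for the preimage of $\Gamma$.

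A multiplier system $\ell$ of weight $w$ on $\Gamma$ gives a character
\[
\Phi(g,\lambda)=\ell(g,\tau)e^{-w\lambda(\tau)}
\]
of $\tilde\Gamma$; the right side is constant in $\tau$ because a power of it is. Since $\Phi(\omega)=e^{2\pi iw}$, the denominator of $w$ divides the order of $\omega$ in the abelianization $\tilde\Gamma^{\ab}$.

A unipotent element has a canonical lift to $\tilde G$, namely the exponential of its nilpotent logarithm. We denote the element and its lift by the same letter. This lifting is compatible with conjugation. It is a homomorphism on each maximal unipotent subgroup, since these are simply connected.

Put $W=-J\in\Gamma(1)$. On the four isotropic lines $\F_3e_k$, the elements $W$ and $n(1)$ act as $(12)$ and $(234)$. So $\Gamma(1)$ induces every permutation of these lines. Lift the $e_k$ to the isotropic vectors
\[
\hat e_1=(1,0,0),\quad\hat e_2=(0,0,1),\quad\hat e_3=(\zeta,1,1),\quad\hat e_4=(\zeta,-\zeta,1),
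\]
and put $t_k(x)=x+\delta\langle\hat e_k,x\rangle\hat e_k$. Then $t_1$ is the matrix defined earlier, and $t_2=Wt_1W^{-1}$ is its transpose. The elements $t_3,t_4$ are the conjugates of $t_2$ by $n(1)$ and $n(-\zeta)$.

\begin{lemma}\label{lem:relations}
The following hold in $\tilde\Gamma(\delta)$.
\begin{enumerate}
\item Each $t_k^3$ is the commutator of two elements that commute with $t_k$.
\item $(t_kt_l)^3=\omega$ for $k\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows by conjugation from $t_1^3=[n(\delta\zeta),n(\delta)]$.

For the second, note that $|\langle\hat e_k,\hat e_l\rangle|=1$. By Witt's theorem the pair $(t_k,t_l)$ is conjugate in $\SU(2,1)$ to $(t_1,t_2)$, so it is enough to treat that pair. The matrix
\[
t_1t_2=\begin{pmatrix}-2&0&\delta\\0&1&0\\\delta&0&1\end{pmatrix}
\]
has order $3$ and fixes the point $(\zeta,0)\in\cH$. The lift of $t_1$ has logarithm $0$. At the fixed point, the logarithm attached to $t_2$ is obtained by continuation along the segment from $1$ to $1+\delta\zeta=\bar\zeta$, so it equals $-2\pi i/3$. Hence $(t_1t_2)^3=(I,-2\pi i)$.
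\end{proof}

\subsection{The subgroups of index $3$}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
In $\tilde\Gamma(\delta)^{\ab}$, Lemma~\ref{lem:relations} gives $\omega=t_1^3t_2^3=1$. This settles the case of $\Gamma(\delta)$.

Now let $\Gamma\supset\Gamma(3)$ have index $3$. If $\Gamma Z=\Gamma(\delta)$, then $\tilde\Gamma$ and $\tilde\Gamma(\delta)$ have the same commutator subgroup, because $\tilde Z$ is central. So all weights are again integral. Otherwise $\Gamma$ contains $Z\Gamma(3)$, which is the common kernel of the $\psi_p$, and hence $\Gamma=\Gamma_p$ for some $p$.

The transfer homomorphism $\Ver:\tilde\Gamma(\delta)^{\ab}\to\tilde\Gamma^{\ab}$ is given by $\Ver(g)=g^3$ for $g\notin\tilde\Gamma$. For $g\in\tilde\Gamma$ it is given by $\Ver(g)=g\cdot aga^{-1}\cdot a^2ga^{-2}$, with any $a\notin\tilde\Gamma$. In particular $\omega^3=\Ver(\omega)=1$, so all weights lie in $\frac13\Z$.

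Call $\Gamma_p$ \emph{exceptional} if $\omega\ne1$ in $\tilde\Gamma_p^{\ab}$. By Section~\ref{sec:roots}, our thirteen groups have multiplier systems of weight $\frac13$. It remains to show that at most thirteen groups are exceptional. This property is preserved under conjugation by $\Gamma(1)$, and conjugation permutes the following four values arbitrarily:
\begin{equation}\label{eq:cusps}
\big(\psi_p(t_1),\dots,\psi_p(t_4)\big)=(p_2,\ p_4,\ p_2+p_4+p_1+p_3,\ p_2+p_4-p_1-p_3).
\end{equation}
Lemma~\ref{lem:relations} gives two rules in $\tilde\Gamma^{\ab}$.
\begin{itemize}
\item[(a)] If $t_k\notin\Gamma$, then $\Ver(t_k)=t_k^3=1$. Indeed, multiplying the two elements in the lemma by powers of $t_k$ moves them into $\tilde\Gamma$ without changing their commutator.
\item[(b)] If $k\neq l$ and $t_kt_l\notin\Gamma$, then $\Ver(t_k)\Ver(t_l)=(t_kt_l)^3=\omega$.
\end{itemize}
If two of the values (\ref{eq:cusps}) are equal and non-zero, these rules give $\omega=1$. So an exceptional group contains at least two of the $t_k$.

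The groups containing $t_1$ and $t_2$ are those with $\pm p=(1,0,0,0)$, $(0,0,1,0)$, $(1,0,2,0)$ or $(1,0,1,0)$. The last is not exceptional. Indeed it does not contain $t_3$, so (a) and (b) give $\Ver(t_1)=\Ver(t_2)=\omega$. Also $t_1$ and $t_2$ commute with $n(\delta)$ and $n(\delta)^t$ respectively, which lie outside the group. Hence $\Ver(t_k)=t_k^3$ for $k=1,2$, and $\omega=(t_1t_2)^3=t_1^3t_2^3=\omega^2$.

Thus each of the six pairs $\{t_k,t_l\}$ lies in at most three exceptional groups. One of these is always $\Gamma_*$, which contains every $t_k$. The total is at most $1+6\cdot2=13$.
\end{proof}

\subsection{The thirteenth group}

The last argument is the familiar comparison of a Fourier--Jacobi expansion with a Taylor expansion along a modular curve. Both expansions are described in \cite{CG}.

\begin{proof}[Proof of Theorem~\ref{thm:13}]
The form of weight $\frac23$ was constructed in Section~\ref{sec:roots}. Suppose that $f\ne0$ has weight $\frac13$ and level $\Gamma_*$.

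In $\tilde\Gamma_*^{\ab}$ we have $t_1^3t_2^3=t_1^3t_3^3=t_2^3t_3^3=\omega$, so $t_1^6=\omega$. Also $t_1^9=[n(\delta\zeta)n(\delta)^{-1},n(\delta)^3]$ is a commutator in $\tilde\Gamma_*$. The multiplier $\Phi(t_1)$ of $f$ is therefore a ninth root of unity other than $1$. Hence
\[
f=\sum_ra_r(\tau_2)e^{2cr\tau_1},\qquad r\in\tfrac19\Z\setminus\Z,
\]
with entire coefficients $a_r$. If $a_r\neq0$, the transformation law under $n(b)$, together with (\ref{eq:sigma}), shows that $a_r'/a_r-r\sigma'/\sigma$ has period $b$ whenever $n(b)$ lies in the level. By the residue theorem, $a_r$ has $r$ times as many zeros as $\sigma$ in a period parallelogram. In particular $r\ge0$, and so $r\ge\frac19$.

By (\ref{eq:cusps}), $\Gamma_*$ is the only $\Gamma_p$ containing all the $t_k$. It is therefore normal in $\Gamma(1)$, say of index $d$. So the same bound applies to each form $f_\gamma=j(\gamma,\tau)^{-1/3}f(\gamma\tau)$ with $\gamma\in\Gamma(1)$. The product $F=\prod f_\gamma^3$ over coset representatives has weight $d$ and level $\Gamma(1)$, and its least exponent $r$ is at least $d/3$.

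Write $F=\tau_2^m\big(G(\tau_1/\delta)+O(\tau_2)\big)$ with $G\ne0$. The leading Fourier--Jacobi coefficient of $F$ has $r$ zeros modulo $\cO$, so $m\le r$. The elements $t_1$ and $W$ act on $y=\tau_1/\delta$ by $y\mapsto y+1$ and $y\mapsto-1/(3y)$. These generate the Fricke group of level $3$, whose covolume is twice that of $\SL_2(\Z)$. On this group $G$ is a form of weight $d+m$ with multipliers, and it vanishes to order at least $r$ at infinity. The valence formula gives
\[
r\le\frac{d+m}6\le\frac{d+r}6.
\]
Thus $r\le d/5$, which contradicts $r\ge d/3$.
\end{proof}

\end{document}
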